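# Stochastic games with lexicographically ordered ω-regular objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic games with several objectives model reactive systems that face both an adversary and chance. We study the case where the objectives are ranked, so that Player 1 maximizes the vector of their probabilities in the lexicographic order. Chatterjee, Katoen, Mohr, Weininger and Winkler solved these games for reachability and safety objectives, with a complexity gap between PSPACE and NEXPTIME ∩ coNEXPTIME. They handled ω-regular objectives only in the absence of an adversary. We settle both questions. Turn-based games are determined for all ω-regular objectives, with pure finite-memory optimal strategies. The threshold problem is PSPACE-complete for reachability, safety, parity, Rabin, Streett and Muller objectives. For Büchi and co-Büchi objectives it is polynomially equivalent to solving simple stochastic games. We also show that the problem remains decidable in concurrent games, where optimal strategies need not exist. Our starting point is the embedding of thresholds in the subset preorder due to Bruyère, Hautem and Raskin, which we apply to thresholds that vary with the vertex.

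## 1 Introduction

Stochastic games on graphs are a standard model for the synthesis of a controller whose environment is partly hostile and partly random. With a single ω-regular objective they are well understood: values exist, are computable, and are attained by finite-memory strategies [8, 9, 12].

A specification usually contains *several* objectives, and this is much harder. If each objective comes with its own probability threshold, the games are not determined [11]. The published algorithms for that setting are approximate [3] or limited to special cases such as stopping games with two objectives [5].

Often, however, the objectives are *ranked*. For a delivery robot, avoiding collisions matters more than serving every station infinitely often, which matters more than eventually staying in a low-power mode. The controller should then maximize the probability of the first objective, then that of the second among the strategies optimal for the first, and so on. It is not enough to remove the suboptimal moves for one objective and turn to the next. A move that keeps the best probability within reach may be repeated forever without the objective ever being met.

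In this paper we consider the *threshold problem* for these games: given objectives $\Omega_1,\dots,\Omega_n$ and a vector $\mu$, can Player 1 ensure that the vector of probabilities is lexicographically at least $\mu$? The problem was introduced by Chatterjee et al. [10], whose work leaves two questions open.

1. Are these games determined, and can they be solved, for ω-regular objectives? In [10] this is done for one-player games only.
2. What is the complexity for reachability and safety objectives? In [10] the problem is shown to be PSPACE-hard and in NEXPTIME ∩ coNEXPTIME.

**Contributions.** First, we prove determinacy for all ω-regular objectives and for all prefix-independent Borel objectives (Theorem 5). The proof has two ingredients.

1. In games without chance, Bruyère, Hautem and Raskin [6] turn a threshold into a *single* objective, namely a union of intersections of the $\Omega_j$. We apply their construction to a threshold that depends on the vertex and consists of the values already computed (Lemma 6).
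2. The ordinary value of the resulting objective, in a suitable subgraph, is the next coordinate of the lexicographic value (Proposition 10). Thus $n$ games with a single objective suffice.

Second, we determine the complexity. The threshold problem is in PSPACE for arbitrary Boolean combinations of reachability and Büchi objectives, and PSPACE-complete for six classical types (Theorem 11). For Büchi and co-Büchi objectives it is equivalent to solving simple stochastic games (SSGs). With an SSG oracle it is fixed parameter tractable for all types (Theorem 12).

Third, we prove that the threshold problem is decidable for *concurrent* games (Theorem 15). Table 1 gives an overview.

| Objectives | Previously known | This paper |
|---|---|---|
| Reachability, safety | PSPACE-hard, in NEXPTIME ∩ coNEXPTIME [10] | PSPACE-complete |
| Büchi, co-Büchi | solved for one player [10] | equivalent to SSGs, in NP ∩ coNP |
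| Parity, Rabin, Streett, Muller | solved for one player [10], PSPACE-hard [6] | PSPACE-complete |
| Prefix-independent Borel | determined for $n=1$ [16] | determined |
| ω-regular, concurrent moves | value computable for $n=1$ [13] | decidable |

*Table 1. Stochastic games with $n$ lexicographically ordered objectives.*

**Related work.** The closest work is [10]. From it we take the scheme of treating the objectives in turn while deleting suboptimal moves, and the product with the set of visited targets. From [6] we take the embedding, its short conjunctive form for the lexicographic order, the reduction to Muller games with few colors, and the lower bounds. Lexicographic ω-regular objectives in one-player games are also studied in [19]. Boolean combinations of qualitative constraints in stochastic games are studied in [17].

Characterizing a value by almost-sure winning inside value classes goes back to [9]. Doyen, Gaba and Guha [14] do this for the expectation of one real-valued prefix-independent payoff, and our certificates are a vector-valued analogue. Resetting a strategy when its guarantee drops is a technique of [7, 16]. For concurrent games with a single payoff, values are expressed by nested fixed points in [13], subgame optimal strategies are characterized in [4], and threshold problems are studied in [2].

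**Structure of the paper.** Section 2 contains the definitions and the known results that we use. Section 3 proves determinacy, Section 4 the complexity bounds, and Section 5 the result on concurrent games.

## 2 Preliminaries

**Lexicographic order.** For $x,y\in\mathbb R^n$, we write $x\prec y$ if $x_j<y_j$ at the first index where they differ. Let $\varphi_\varepsilon(x)=\sum_j\varepsilon^jx_j$. If $x\prec y$, then $\varphi_\varepsilon(x)<\varphi_\varepsilon(y)$ for all small enough $\varepsilon>0$.

If a bounded random vector is almost surely (a.s.) $\succeq\mu$, then so is its expectation. Indeed, its first coordinate either has expectation above $\mu_1$ or equals $\mu_1$ a.s., and in the latter case we pass to the next coordinate.

**Game structures and strategies.** The two players are denoted by $\mathcal P_1$ and $\mathcal P_2$.

**Definition 1.** A *game structure* $G=(V_0,V_1,V_2,E,\delta)$ is a finite directed graph $(V,E)$ without dead ends, with $V$ partitioned into $V_0,V_1,V_2$. Player $\mathcal P_p$ moves at the vertices of $V_p$. Each *random* vertex $v\in V_0$ has a rational distribution $\delta(v)$ whose support is its set of successors.

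A *play* is an infinite path $\pi=v_0v_1\dots$, and $\mathsf{Inf}(\pi)$ is the set of vertices that it visits infinitely often. A *history* is a finite path. A *strategy* maps each history ending in a vertex of the player to a distribution over successors. It is *pure* if it never randomizes, and *finite-memory* if a finite automaton implements it. Strategies $\sigma$ of $\mathcal P_1$ and $\tau$ of $\mathcal P_2$ and an initial vertex $v$ define a probability $\mathbb P_v^{\sigma,\tau}$ with expectation $\mathbb E_v^{\sigma,\tau}$.

**Objectives.** An *objective* is a Borel set $\Omega\subseteq V^\omega$, with complement $\overline\Omega$ and indicator $\mathbf 1_\Omega$. It is a *tail* objective if membership does not depend on finite prefixes. A player *wins $\Omega$ a.s.* if one of his strategies gives it probability 1 against every strategy of the opponent.

The objectives $\mathsf{Reach}(U)$ and $\mathsf{Buchi}(U)$ ask to visit the target $U\subseteq V$ at least once and infinitely often, respectively. A *Boolean objective* is given by a Boolean formula over such atoms. Safety, co-Büchi, parity, Rabin, Streett, Muller and explicit Muller objectives are all Boolean objectives of polynomial size. Without $\mathsf{Reach}$ atoms we speak of *Boolean Büchi objectives*. These are exactly the objectives that depend only on $\mathsf{Inf}(\pi)$. Any ω-regular objective becomes one of them in the product of $G$ with a deterministic parity automaton.

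**Lexicographic games.** A *lexicographic game* is a tuple $(G,\Omega_1,\dots,\Omega_n)$. We put $\mathsf{Payoff}_{\le i}=(\mathbf 1_{\Omega_1},\dots,\mathbf 1_{\Omega_i})$ and $\mathsf{Payoff}=\mathsf{Payoff}_{\le n}$.

A strategy $\sigma$ of $\mathcal P_1$ *ensures* $\mu\in\mathbb R^n$ from $v$ if $\mathbb E_v^{\sigma,\tau}[\mathsf{Payoff}]\succeq\mu$ for all $\tau$. For $\mathcal P_2$ the inequality is reversed. If both players ensure the same vector, it is the *value* $\mathsf{Val}(v)$, and the two strategies are *optimal*. The game is *determined* if every vertex has a value.

**Problem 2.** The *threshold problem* asks, given a lexicographic game, a vertex $v$ and $\mu\in\mathbb Q^n$, whether $\mathcal P_1$ can ensure $\mu$ from $v$.

*Solving SSGs* is the case of one reachability objective.

**Example 3.** Let $v_0\in V_1$ have a self-loop and an edge to a random vertex, which leads to absorbing vertices $a$ and $b$ with probability $\frac12$ each. Let $\Omega_1=\mathsf{Buchi}(\{a\})$ and $\Omega_2=\mathsf{Buchi}(\{v_0\})$. Both edges from $v_0$ preserve the value $\frac12$ of $\Omega_1$, and the loop satisfies $\Omega_2$. Yet $\mathsf{Val}(v_0)$ is $(\frac12,0)$ and not $(\frac12,1)$.

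**Useful results.** We rely on the following facts.

**Theorem 4.**

1. A game with a single tail objective is determined, with pure optimal strategies [16]. For a Boolean Büchi objective they can be chosen finite-memory [9, 18].
2. Computing the values of a game with a single parity objective is polynomial-time Turing equivalent to solving SSGs [1], which is in NP ∩ coNP [12].
3. Suppose that $V_0=\emptyset$ and $\mu\in\{0,1\}^n$. Deciding whether $\mathcal P_1$ has a pure strategy all of whose plays satisfy $\mathsf{Payoff}\succeq\mu$ is PSPACE-hard for each of the types reachability, safety, parity, Rabin, Streett and Muller [6].

We also use Lévy's law: the conditional probability of $\Omega$ given the first $t$ steps converges a.s. to $\mathbf 1_\Omega$.

## 3 Values and optimal strategies

This section answers the determinacy question.

**Theorem 5.** Lexicographic games with tail objectives are determined, with pure optimal strategies. Lexicographic games with ω-regular objectives are determined, with pure finite-memory optimal strategies.

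We first define the single objectives to be solved, and then a notion of certificate for the value. Until the proof of the theorem, all the $\Omega_j$ are tail objectives.

**Thresholds embedded in the subset preorder.** For $x\in[0,1]^i$, let $\lceil x\rceil$ be the least vector of $\{0,1\}^i$ that is $\succeq x$. It is $x$ if $x$ is Boolean. Otherwise it is $x_1\dots x_{j-1}10\dots0$, where $x_j$ is the first fractional coordinate.

The set $\{b\in\{0,1\}^i\mid b\succeq\mu\}$ is upward closed for the componentwise (subset) order. Let $\mathsf M(\mu)$ be the antichain of its minimal elements. Apart from the rounding, the next lemma is from [6].

**Lemma 6.** Let $x\in[0,1]^i$ and $\mu=\lceil x\rceil$. Then
$$\{\pi\mid\mathsf{Payoff}_{\le i}(\pi)\succeq x\}=\bigcup_{\nu\in\mathsf M(\mu)}\ \bigcap_{j:\,\nu_j=1}\Omega_j=\bigcap_{j:\,\mu_j=1}\Big(\Omega_j\cup\bigcup_{l<j:\,\mu_l=0}\Omega_l\Big).$$

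*Proof.* A Boolean vector $b$ is $\succeq x$ if and only if it is $\succeq\mu$, which gives the first equality. If $b\prec\mu$, the clause indexed by the first position where they differ fails. Conversely, if clause $j$ fails, then $b_l\le\mu_l$ for all $l<j$ and $b_j<\mu_j$, so $b\prec\mu$. ∎

We now let the threshold depend on the vertex. Given $x\colon V\to[0,1]^i$, a play *settles* if $x(v_t)$ is eventually constant, and we then write $x(\pi)$ for the limit. Define
$$\mathsf{Th}(x)=\{\pi\mid\pi\text{ settles and }\mathsf{Payoff}_{\le i}(\pi)\succeq x(\pi)\}.$$
This is a tail objective. On the plays that settle on a given vector, it is one of the unions of intersections of Lemma 6. If the $\Omega_j$ are Boolean Büchi objectives, so is $\mathsf{Th}(x)$.

**Certificates.** A map $u\colon V\to[0,1]^i$ is *balanced* if $u(v)$ is the lexicographic maximum, the lexicographic minimum or the $\delta(v)$-average of $u$ over the successors of $v$, according as $v$ is in $V_1$, $V_2$ or $V_0$. The value of a single tail objective is balanced.

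For balanced $u$, let $G[u]$ be obtained by deleting the edges $(v,v')$ with $v\in V_1\cup V_2$ and $u(v')\ne u(v)$. In $G[u]$, under any strategies, $u(v_t)$ is a martingale with finitely many values. Hence plays settle a.s., and $\mathbb E[u(\pi)]=u(v_0)$.

**Definition 7.** A balanced map $u$ is a *certificate* for $\Omega_1,\dots,\Omega_i$ if, in $G[u]$ and from every vertex,

- $\mathcal P_1$ has a pure strategy under which a.s. $\mathsf{Payoff}_{\le i}(\pi)\succeq u(\pi)$, and
- $\mathcal P_2$ has a pure strategy under which a.s. $\mathsf{Payoff}_{\le i}(\pi)\preceq u(\pi)$.

We call these strategies *witnesses*.

**Proposition 8.** A certificate $u$ for $\Omega_1,\dots,\Omega_i$ is the value of $(G,\Omega_1,\dots,\Omega_i)$. Both players have pure optimal strategies, which are finite-memory if the witnesses are.

*Proof.* Let $\mathcal P_1$ follow a witness, and restart with the witness of the new vertex whenever $\mathcal P_2$ takes an edge outside $G[u]$. Fix any strategy of $\mathcal P_2$. Let $\varepsilon$ be so small that $\varphi_\varepsilon$ is strictly increasing on the finite set $u(V)\cup\{0,1\}^i$.

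Since $u$ is balanced, $\varphi_\varepsilon(u(v_t))$ is a submartingale with finitely many values, so it is a.s. eventually constant. Each restart increases it strictly. Thus a.s. the play settles and has finitely many restarts.

There are countably many histories at which the last restart can occur, and after it the play follows a witness inside $G[u]$. So a.s. $\mathsf{Payoff}_{\le i}(\pi)\succeq u(\pi)$. Therefore
$$\varphi_\varepsilon\big(\mathbb E[\mathsf{Payoff}_{\le i}]\big)\ \ge\ \mathbb E\big[\varphi_\varepsilon(u(\pi))\big]\ \ge\ \varphi_\varepsilon(u(v_0)).$$
As this holds for all small $\varepsilon$, the strategy ensures $u(v_0)$. The argument for $\mathcal P_2$ is symmetric. ∎

**Lemma 9.** The value $w$ of a single tail objective $\Phi$ is a certificate for $\Phi$, and pure optimal strategies are witnesses.

*Proof.* Let $\sigma$ be pure and optimal from $v_0$. For a history $h$ consistent with $\sigma$ and ending in $v$, let $g(h)$ be the infimum, over the strategies of $\mathcal P_2$, of the probability of $\Phi$ when the play continues from $h$ under $\sigma$. We always have $g(h)\le w(v)$, with equality for $h=v_0$. Suppose that equality holds for $h$.

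- If $v\in V_1$ and $v'=\sigma(h)$, then $w(v)=g(hv')\le w(v')\le w(v)$. So the edge is in $G[w]$ and $g(hv')=w(v')$.
- If $v\in V_2$ and $(v,v')$ is in $G[w]$, then $g(hv')\ge g(h)=w(v')$.
- If $v\in V_0$, the numbers $g(hv')\le w(v')$ have the same average, so they are equal for every successor $v'$.

Hence $\sigma$ is a strategy of $G[w]$, and there $\mathbb P(\Phi\mid v_0\dots v_t)\ge w(v_t)$ against every opponent. Lévy's law gives $\mathbf 1_\Phi\ge w(\pi)$ a.s. The argument for $\mathcal P_2$ is symmetric. ∎

The next proposition is the central step. It adds one objective by solving one ordinary game.

**Proposition 10.** Let $u$ be a certificate for $\Omega_1,\dots,\Omega_{i-1}$. Let $\Phi=\mathsf{Th}(u,1)$ be the objective of the map $v\mapsto(u(v),1)$, and let $w$ be the value of $\Phi$ in $G[u]$. Then $(u,w)$ is a certificate for $\Omega_1,\dots,\Omega_i$.

*Proof.* Let $H=G[u]$. Since $u$ is balanced in $G$ and $w$ is balanced in $H$, the map $(u,w)$ is balanced in $G$, and $G[(u,w)]=H[w]$.

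Let $Z=\{v\mid w(v)=0\}$. No edge of $H[w]$ leaves $Z$, and all edges of $H$ from $Z\cap V_1$ are in $H[w]$. So the following is a strategy of $\mathcal P_1$ in $H[w]$: play the witness for $\Phi$ given by Lemma 9 until $Z$ is reached, and from then on play a witness for $u$. Almost surely the play settles, and one of the following holds.

- It never enters $Z$. Then $w(\pi)>0$, so $\pi\in\Phi$. Hence $\mathsf{Payoff}_{\le i}(\pi)\succeq(u(\pi),1)\succeq(u(\pi),w(\pi))$.
- It enters $Z$. Then $\mathsf{Payoff}_{\le i-1}(\pi)\succeq u(\pi)$. Hence $\mathsf{Payoff}_{\le i}(\pi)\succeq(u(\pi),0)=(u(\pi),w(\pi))$.

Dually, $\mathcal P_2$ plays his witness for $\Phi$ until $\{v\mid w(v)=1\}$ is reached, and then his witness for $u$. If this set is reached, then a.s. $\mathsf{Payoff}_{\le i}(\pi)\preceq(u(\pi),1)=(u(\pi),w(\pi))$. If not, then a.s. $w(\pi)<1$ and $\pi\notin\Phi$. As the last bit of the payoff is 0 or 1, this gives $\mathsf{Payoff}_{\le i}(\pi)\preceq(u(\pi),0)\preceq(u(\pi),w(\pi))$. ∎

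**Proof of Theorem 5.** The empty vector is a certificate for the empty list of objectives. Apply Proposition 10 $n$ times, then Proposition 8. We obtain $\mathsf{Val}=(w_1,\dots,w_n)$, where
$$w_i\text{ is the value of }\Phi_i=\mathsf{Th}(w_1,\dots,w_{i-1},1)\text{ in }G[(w_1,\dots,w_{i-1})].\tag{1}$$
For ω-regular objectives, take the product with deterministic parity automata. Each $\Phi_i$ is then a Boolean Büchi objective, so all the witnesses above are finite-memory by Theorem 4(1). ∎

In Example 3, the rounded threshold of $\Phi_2$ is $10$ at $v_0$, $11$ at $a$ and $01$ at $b$. So $\Phi_2$ requires $\Omega_1$, $\Omega_1\cap\Omega_2$ or $\Omega_1\cup\Omega_2$, according to where the play ends. No play satisfies it, and $w_2=0$ as expected.

## 4 Complexity of the threshold problem

By Theorem 5, the threshold problem asks whether $\mathsf{Val}(v)\succeq\mu$. We prove two results.

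**Theorem 11.** The threshold problem is in PSPACE for Boolean objectives. It is PSPACE-complete for each of the types reachability, safety, parity, Rabin, Streett and Muller.

**Theorem 12.** Let $N$ be the size of the input.

1. For Büchi objectives, and for co-Büchi objectives, the threshold problem is polynomial-time Turing equivalent to solving SSGs. In particular it is in NP ∩ coNP.
2. For $n$ Boolean objectives using $m$ distinct atoms, the values are computable in time $f(n,m)\cdot N^{O(1)}$ with an SSG oracle, for a computable function $f$.

A recent preprint [21] gives a quasipolynomial algorithm for turn-based stochastic mean-payoff games, which include SSGs. Using it as the oracle gives running times $2^{O(\log^2N)}$ and $f'(n,m)\cdot2^{O(\log^2N)}$. Our proofs do not depend on it.

**Removing reachability atoms.** Let $U_1,\dots,U_k$ be the targets of the $\mathsf{Reach}$ atoms. Let $G^\times$ be the product whose vertices $(v,K)$ record the set $K$ of indices of the targets visited so far. Replacing $\mathsf{Reach}(U_j)$ by $\mathsf{Buchi}(\{(v,K)\mid j\in K\})$ gives an equivalent game with Boolean Büchi objectives. The vertices with a given $K$ form a *layer*. Along a play, $K$ can only grow.

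**Proof of Theorem 12.** We compute $w_1,\dots,w_n$ by (1). At step $i$, let $\mu(v)=\lceil(w_1(v),\dots,w_{i-1}(v),1)\rceil$. Plays settle a.s. in the structure considered at this step, so $\Phi_i$ may be changed freely on the other plays.

*Part 1.* Let $\Omega_j=\mathsf{Buchi}(F_j)$. For $j\le i$, put
$$B_j=\{v\mid\mu(v)_j=0\}\ \cup\ F_j\ \cup\ \bigcup_{l<j}\{v\in F_l\mid\mu(v)_l=0\}.$$
By the conjunctive form in Lemma 6, a play that settles is in $\Phi_i$ if and only if it visits every $B_j$ infinitely often. A counter modulo $i$ turns this into one Büchi objective, and Theorem 4(2) applies. Each step only deletes edges of $G$, so all instances and all values have polynomial size.

For co-Büchi objectives, exchange the players and complement the objectives. This replaces each probability $x$ by $1-x$, which reverses the lexicographic order. Conversely, an SSG with an absorbing target is both a Büchi game and a co-Büchi game.

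*Part 2.* We work in $G^\times$, which has at most $2^m|V|$ vertices. Following [6], color each vertex $v$ by the set of targets that contain it, to which we add $\mu(v)$. There are at most $2^{m+n}$ colors. For a play that settles, membership in $\Phi_i$ depends only on the set of colors seen infinitely often. The latest appearance record [18] turns this Muller objective into a parity objective, multiplying the size by a function of $n$ and $m$. We conclude by Theorem 4(2). ∎

**Almost-sure winning in polynomial space.** We turn to Theorem 11. The next lemma is essentially in [8] and uses the recursion of [23]. We include a proof because our objectives are not given by explicit families of sets.

**Lemma 13.** Let $\Psi$ be a Boolean Büchi objective for which membership can be decided in polynomial time from $\mathsf{Inf}(\pi)$. One can decide in polynomial space whether $\mathcal P_1$ wins $\Psi$ a.s. from every vertex, and likewise for $\mathcal P_2$ and $\overline\Psi$.

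*Proof.* A *subgame* is a nonempty set $S\subseteq V$ that contains a successor of each of its vertices and all successors of its random vertices. Let $\mathsf{Win}_p(S)$ mean that $\mathcal P_p$ wins his objective a.s. from every vertex of the structure induced by $S$. A *$p$-trap* of $S$ is a subgame $T\subseteq S$ that $\mathcal P_p$ cannot leave within $S$. Let $q=3-p$.

(a) *$\mathsf{Win}_p(S)$ holds if and only if no $p$-trap $T$ of $S$ satisfies $\mathsf{Win}_q(T)$.*

The condition is clearly necessary. Suppose that $\mathsf{Win}_p(S)$ fails, and let $w$ be the value of the objective of $\mathcal P_p$ in $S$. By Theorem 4(1), $w(v)<1$ for some $v$. When both players use the witnesses of Lemma 9, a.s. $w(\pi)\in\{0,1\}$. Since $\mathbb E[w(\pi)]=w(v)<1$, the set $T$ where $w=0$ is nonempty. It is a $p$-trap, and the witnesses of $\mathcal P_q$ show $\mathsf{Win}_q(T)$.

(b) *If $\mathcal P_p$ wins the plays with $\mathsf{Inf}(\pi)=S$, then it suffices in (a) to consider $T\ne S$.*

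Suppose that no proper $p$-trap satisfies $\mathsf{Win}_q$. For $x\in S$, let $T_x$ be the set of vertices from which $\mathcal P_p$ cannot force a visit to $x$ with positive probability. It is empty or a proper $p$-trap. In the latter case its $p$-traps are proper $p$-traps of $S$, so $\mathsf{Win}_p(T_x)$ holds by (a).

Let $\mathcal P_p$ wait for the vertices $x\in S$ in cyclic order. While waiting for $x$, he plays an attractor strategy to $x$ outside $T_x$, and an a.s. winning strategy inside $T_x$, restarted at each entry. If he waits forever for some $x$, then a.s. the play eventually stays in $T_x$ and he wins. Otherwise $\mathsf{Inf}(\pi)=S$ and he wins.

Given $S$, let $\mathcal P_p$ be the winner of $\mathsf{Inf}(\pi)=S$. We compute $\mathsf{Win}_p(S)$ by (b), and then $\mathsf{Win}_q(S)$ by (a). All recursive calls are on proper subsets, so the depth is at most $|V|$. ∎

**Solving one layer.** The structure $G^\times$ is exponentially large, and our bound on the length of its values is also exponential. So we cannot store the values of even one layer. Instead we describe them by a short guess and by the values of the later layers.

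Fix $i$ and a layer $L$. Write $H=G^\times[(w_1,\dots,w_{i-1})]$, $\Phi=\Phi_i$ and $w=w_i$. Let $X$ be the set of vertices outside $L$ that have an $H$-predecessor in $L$, so that $|X|\le|V|$. Let $H_L$ be the structure on $L\cup X$ in which the vertices of $X$ are made absorbing.

A *guess* consists of disjoint sets $W_0,W_1\subseteq L$ and of one $H$-successor for each non-random vertex of $L\setminus(W_0\cup W_1)$. We require that the resulting Markov chain reach $W_0\cup W_1\cup X$ a.s. from every vertex. Let $\rho(v,\cdot)$ be the distribution of the first vertex reached in this set from $v$. It is computable in polynomial time. The guess defines, on $L\cup X$,
$$y(v)=\rho(v,W_1)+\sum_{x\in X}\rho(v,x)\,w(x).\tag{2}$$
The guess is *accepted* if $y$ is balanced in $H_L$ and, from every vertex of $H_L[y]$,

- $\mathcal P_1$ wins $\Phi\cup\mathsf{Buchi}(X\cup y^{-1}(0))$ a.s., and
- $\mathcal P_2$ wins $\overline\Phi\cup\mathsf{Buchi}(X\cup y^{-1}(1))$ a.s.

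**Lemma 14.** Some guess is accepted, and every accepted guess gives $y=w$ on $L$.

*Proof.* Take $W_b=L\cap w^{-1}(b)$. When both players use the witnesses of Lemma 9, a.s. $w(\pi)\in\{0,1\}$. So every vertex of $L$ has a path in $H[w]$ to $W_0\cup W_1\cup X$. Choose the successors along shortest such paths. This is a guess. Outside $W_0\cup W_1\cup X$, the map $w$ equals its one-step average in the chain, so $y=w$. The witnesses show that the guess is accepted.

Conversely, take an accepted guess and extend $y$ by $w$ to all layers whose set $K$ strictly contains that of $L$. On the part of $H$ formed by $L$ and these layers, which plays cannot leave, $y$ is balanced.

Let each player use his a.s. winning strategy, which may be taken pure by Theorem 4(1), until $X$ is reached, and then a witness for $w$. The strategy of $\mathcal P_1$ gives $\mathbf 1_\Phi\ge y(\pi)$ a.s., and that of $\mathcal P_2$ gives $\mathbf 1_\Phi\le y(\pi)$ a.s. So $y$ is a certificate for $\Phi$, and $y=w$ by Proposition 8. ∎

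**Proof of Theorem 11.** *Upper bound.* We use $n(k+1)$ stages, indexed by $i=1,\dots,n$ and, for each $i$, by $j=k,\dots,0$. A stage reads the instance and the table of earlier results. It copies them and appends the values of $w_i$ on all layers with $|K|=j$. To do so, it enumerates the guesses for each layer and outputs (2) for the first accepted one. This is correct by Lemma 14.

Numbers are written as unreduced fractions. In (2), at most $|V|$ earlier values of $w_i$ are combined with coefficients of polynomial length. So the maximal length grows by a factor $N^{O(1)}$ per stage, and every table has size $2^{N^{O(1)}}$.

Iterated sums, iterated products and comparisons of integers of total length $\ell$ are computable in space $O(\log\ell)$ [20]. Hence any bit of (2) can be computed in space $N^{O(1)}$ from the table. So can any comparison among the numbers $y(v)$, the numbers $w_l(v)$ with $l<i$, and the constants 0 and 1.

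The outcomes of these comparisons on $L\cup X$ take polynomial space. They determine $H_L$, $H_L[y]$ and the rounded thresholds of $\Phi$. The two almost-sure conditions can therefore be tested by Lemma 13. Balance of $y$ is again checked by arithmetic and comparisons.

Thus each stage is a transducer with a read-only input, a write-only output and polynomial work space. We compose the stages in the usual way, recomputing a bit of an intermediate table whenever it is needed. This uses the sum of the work spaces, plus one counter of polynomial length per stage, which is polynomial in total. A last comparison with $\mu$ gives the answer.

*Lower bound.* Let $V_0=\emptyset$. Against a pure strategy, every consistent play is the outcome of some pure strategy of the opponent. Since $\mathcal P_1$ has a pure optimal strategy, he ensures $\mu$ if and only if some pure strategy gives $\mathsf{Payoff}\succeq\mu$ on all its plays. Now apply Theorem 4(3). ∎

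## 5 Concurrent lexicographic games

A *concurrent* game structure has a finite set $V$ of vertices, finite action sets $A_1,A_2$, and a rational distribution $\delta(v,a,b)$ on $V$ for each vertex and pair of actions. In each round the players choose actions simultaneously. The actions are then revealed and the next vertex is drawn. Strategies map histories of vertices and actions to distributions over actions. Problem 2 is unchanged.

**Theorem 15.** The threshold problem is decidable for concurrent lexicographic games with ω-regular objectives.

Optimal strategies may fail to exist even for one reachability objective [15], so certificates are not available. We keep the threshold objectives of Section 3, but argue from the side of $\mathcal P_1$ alone and carry the earlier objectives along as constraints.

**Arenas.** An *arena* has a countable set $S$ of vertices and a nonempty set of *options* at each vertex. An option is a nonempty finite set of finitely supported distributions on $S$, called *answers*. In each round $\mathcal P_1$ picks an option, $\mathcal P_2$ picks one of its answers, and the next vertex is drawn from that answer.

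Strategies in arenas are pure, and histories list the past vertices and answers. We put $\mathsf{val}(\Phi)(s)=\sup_\sigma\inf_\tau\mathbb P_s^{\sigma,\tau}(\Phi)$ and $d\cdot z=\sum_sd(s)z(s)$.

Given $\sigma$ and a tail objective $\Phi$, define $g(h)$ as in Lemma 9. Since $\mathcal P_2$ can choose his continuation separately after each successor,
$$g(h)=\min_{d\in\sigma(h)}\sum_sd(s)\,g(hds).\tag{3}$$
So for every $\tau$, the values $g(h_t)$ along the successive histories form a bounded submartingale. By Lévy's law,
$$\lim_tg(h_t)\le\mathbf 1_\Phi\quad\text{a.s.}\tag{4}$$

**Lemma 16.** Let $\Phi\subseteq C$ be tail objectives in an arena.

(a) Suppose that $\mathcal P_1$ wins $C$ a.s. from every vertex. For all $s$ and $\varepsilon>0$, he has a strategy from $s$ that wins $C$ a.s. and gives $\Phi$ probability at least $\mathsf{val}(\Phi)(s)-\varepsilon$ against every $\tau$.

(b) If $\inf_s\mathsf{val}(\Phi)(s)>0$, then $\mathcal P_1$ wins $\Phi$ a.s. from every vertex.

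*Proof.* Given $\sigma$ and $\gamma>0$, let $\kappa$ be the first time with $g(h_t)\le\gamma$. By (4), $\Phi$ holds a.s. on $\{\kappa=\infty\}$. By optional stopping, $\mathbb P(\kappa=\infty)\ge g(h_0)-\gamma$.

For (a), take $\gamma=\varepsilon/2$ and $\sigma$ with $g(s)\ge\mathsf{val}(\Phi)(s)-\gamma$. At time $\kappa$, switch to a strategy that wins $C$ a.s.

For (b), let $4\gamma$ be the infimum, and choose from each vertex a strategy with $g(h_0)\ge2\gamma$. At time $\kappa$, restart with the strategy of the current vertex. Each attempt lasts forever with conditional probability at least $\gamma$, so a.s. one of them does. ∎

An arena with finitely many vertices is *definable* if its options are listed, as tuples of distributions of a fixed length with repetitions allowed, by first-order formulas over the reals with algebraic coefficients. The truth of such sentences is decidable [22]. The next lemma adapts the fixed point formula of [13].

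**Lemma 17.** In a definable arena, $\mathsf{val}(\Phi)$ is algebraic and computable for every Boolean Büchi objective $\Phi$.

*Proof.* After a product with an automaton, we may assume that $\Phi$ asks that the least priority seen infinitely often be even. The operator $\mathsf{Pre}(z)(s)=\sup_o\min_{d\in o}d\cdot z$, where $o$ ranges over the options at $s$, is definable.

For $Y\subseteq S$ and $r\colon Y\to[0,1]$, consider the game that stops with reward $r(s)$ on reaching $s\in Y$, and that pays $\mathbf 1_\Phi$ if it never stops. Let $z_{Y,r}$ be its sup-inf value. We construct a formula for $r\mapsto z_{Y,r}$ by downward induction on $Y$. The case $Y=S$ is trivial, and the case $Y=\emptyset$ is the lemma.

Let $s^*$ have the least priority outside $Y$. For $x\in[0,1]$, let $z^x=z_{Y\cup\{s^*\},\,r[s^*\mapsto x]}$ and $F(x)=\mathsf{Pre}(z^x)(s^*)$. Thus $F(x)$ is the sup-inf value of the game from $s^*$ in which a return to $s^*$ stops the play with reward $x$.

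Let $y=z_{Y,r}(s^*)$. Then $z_{Y,r}=z^y$ and $y=F(y)$. This follows by cutting plays at the first visit to $s^*$, or after one step. From there $\mathcal P_1$ can continue almost optimally, and $\mathcal P_2$ can use an almost best response to any continuation. It remains to define $y$ from $F$.

Suppose that the priority of $s^*$ is even, and let $x\le F(x)$. After the $j$-th return to $s^*$, for $j\ge0$, let $\mathcal P_1$ play a strategy that guarantees $F(x)-\varepsilon2^{-j}$ in the game defining $F(x)$. Let $Q_j$ be $x$ if there are at least $j$ returns, and the payoff otherwise. Then $Q_0=x$ and $\mathbb E[Q_{j+1}]\ge\mathbb E[Q_j]-\varepsilon2^{-j}$. Plays with infinitely many returns pay 1, so the payoff is at least $\lim_jQ_j$. Hence $y\ge x-2\varepsilon$ for all $\varepsilon>0$, and $y$ is the greatest fixed point of $F$.

Suppose that the priority is odd, and let $x\ge F(x)$. Against any $\sigma$, let $\mathcal P_2$ use an $\varepsilon2^{-j}$-best response after the $j$-th return. Plays with infinitely many returns pay 0, and the same computation gives $y\le x$. So $y$ is the least fixed point of $F$. In both cases $y$ is definable. ∎

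**Constrained instances.** An *instance* consists of a definable arena, an initial vertex $s_0$, Boolean Büchi objectives $\Theta\subseteq C$ and $\Omega_1,\dots,\Omega_n$, and $\mu\in\mathbb Q^n$.

A strategy $\sigma$ of $\mathcal P_1$ is *legal* if it wins $C$ a.s. A strategy $\tau$ is *tight* against $\sigma$ if $\mathbb P^{\sigma,\tau}(\Theta)=0$. The instance is *positive* if some legal $\sigma$ from $s_0$ gives $\mathbb E_{s_0}^{\sigma,\tau}[\mathsf{Payoff}]\succeq\mu$ for all tight $\tau$.

Informally, $C$ says that the objectives already treated meet their threshold, and $\Theta$ says that they exceed it. Legality and tightness pass to the continuations after any history of positive probability.

An instance is *normal* if $\mathcal P_1$ has a legal strategy from every vertex and $\mathsf{val}(\Theta)=0$ everywhere. All arenas constructed below are definable, since they are obtained by first-order conditions with algebraic parameters.

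**Proposition 18.** Given an instance, one can either decide it or compute an equivalent normal instance with the same number of objectives.

*Proof.* *Legal strategies.* If $\mathsf{val}(C)(s)<1$, delete $s$ and every option having an answer that gives $s$ positive probability. Treat vertices left without options in the same way, and repeat. No legal strategy starts from a deleted vertex or uses a deleted option. So the instance is negative if $s_0$ is deleted, and otherwise it stays equivalent. At the end $\mathsf{val}(C)=1$ everywhere, and Lemma 16(b) gives legal strategies from all vertices.

*Tight strategies.* Call a vertex *free* if from it some legal strategy has no tight reply. By Lemma 16(a), the vertices with $\mathsf{val}(\Theta)>0$ are free. Let $R$ be their set, and suppose that it is nonempty.

If a vertex has an option all of whose answers give $R$ positive probability, it is free as well. Indeed, $\mathcal P_1$ plays this option and continues with a strategy without tight reply if $R$ is reached, and with any legal strategy otherwise. Add such vertices to $R$ as long as possible.

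If $s_0\in R$, the instance is positive. Otherwise delete $R$ and all answers that give it positive probability. Every remaining option keeps an answer, and legal strategies still exist everywhere.

The new instance is equivalent. A strategy proving the old instance positive also works when $\mathcal P_2$ has fewer answers. Conversely, extend a strategy of the new instance by reacting to a deleted answer as in the argument above. The extension is legal, and no tight reply to it uses a deleted answer with positive probability.

We repeat this until $\mathsf{val}(\Theta)=0$ everywhere. Each repetition deletes a vertex. ∎

**Proposition 19.** Given a normal instance with $n\ge1$ objectives, one can either decide it or compute an equivalent instance with $n-1$ objectives.

*Proof.* Let $\Phi=\Theta\cup(C\cap\Omega_1)$, which is the counterpart of $\mathsf{Th}(u,1)$, and compute $w=\mathsf{val}(\Phi)$. If $\sigma$ is legal and $\tau$ is tight, then $\Phi$ and $\Omega_1$ agree a.s. For every vertex $s$ and every $\varepsilon>0$, the following hold.

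(i) Some legal $\sigma$ gives $\mathbb P_s(\Omega_1)\ge w(s)-\varepsilon$ against all tight $\tau$.

(ii) Every legal $\sigma$ has a tight reply with $\mathbb P_s(\Omega_1)\le\inf_\tau\mathbb P_s^{\sigma,\tau}(\Phi)+\varepsilon$.

Claim (i) is Lemma 16(a). For (ii), fix $\sigma$ and form the arena whose vertices are the histories consistent with $\sigma$. In it $\mathcal P_2$ takes the role of the first player, each answer being a singleton option. By normality, $\overline\Theta$ has value 1 everywhere in this arena. Apply Lemma 16(b) to $\overline\Theta$, and then Lemma 16(a) to $\overline\Phi\subseteq\overline\Theta$.

So the instance is positive if $\mu_1<w(s_0)$, and negative if $\mu_1>w(s_0)$. Assume now that $\mu_1=w(s_0)$.

*The new instance.* Add absorbing vertices $\top$ and $\bot$. At each $s\in S$, keep only the options whose answers all satisfy $d\cdot w\ge w(s)$. Call an answer *neutral* if equality holds, and replace every other answer by a move to $\top$. Add at each vertex of $S$ an option that moves to $\bot$.

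Define $\Theta^+\subseteq C^+$ as follows. Plays ending in $\top$ belong to both. Plays ending in $\bot$, and plays in $S$ on which $w$ does not settle, belong to neither. For the remaining plays,
$$\pi\in C^+\iff\pi\in\Theta\ \text{ or }\ \big(\pi\in C\text{ and }\mathbf 1_{\Omega_1}(\pi)\ge w(\pi)\big),$$
and $\Theta^+$ is defined in the same way with $>$ in place of $\ge$. Note that the plays of $C^+$ that stay in $S$ belong to $C$. The objectives are $\Omega_2,\dots,\Omega_n$, taken to fail at $\top$ and $\bot$, and the threshold is $(\mu_2,\dots,\mu_n)$.

*From the old instance to the new one.* Let $\sigma$ prove the old instance positive, and define $g$ for $\sigma$ and $\Phi$. By (ii), $g(s_0)=w(s_0)$. Suppose that $h$ ends in $s$ and $g(h)=w(s)$. By (3), each $d\in\sigma(h)$ satisfies
$$w(s)\le\sum_{s'}d(s')\,g(hds')\le d\cdot w.$$
So this option is kept. If $d$ is neutral, then moreover $g(hds')=w(s')$ on its support.

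Thus $\sigma$ defines a strategy $\sigma^+$ of the new arena, with $g(h_t)=w(s_t)$ as long as the play is in $S$. By (4) and the legality of $\sigma$, a.s. a play that stays in $S$ settles, lies in $C$, and satisfies $w(\pi)\le\mathbf 1_\Phi$. Such a play is in $C^+$, so $\sigma^+$ is legal.

Let $\tau$ be tight against $\sigma^+$. It uses only neutral answers, and a.s. the play is in $C^+\setminus\Theta^+$. So a.s. $\pi\notin\Theta$ and $\mathbf 1_{\Omega_1}=w(\pi)$. Hence $\tau$ is tight against $\sigma$. As $w(s_t)$ is a martingale, $\mathbb P(\Omega_1)=w(s_0)=\mu_1$. The probabilities of $\Omega_2,\dots,\Omega_n$ are therefore $\succeq(\mu_2,\dots,\mu_n)$.

*From the new instance to the old one.* Let $\sigma^+$ prove the new instance positive. Being legal, it never moves to $\bot$. Let $\sigma$ copy it until the first time $\kappa$ at which $\mathcal P_2$ picks an answer with $d\cdot w=w(s_\kappa)+\eta$ and $\eta>0$. From the next vertex on, $\sigma$ follows the strategy of (i) with $\varepsilon=\eta/2$. This strategy is legal.

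Let $\tau$ be tight against $\sigma$. On $\{\kappa<\infty\}$, the conditional probability of $\Omega_1$ given the history at time $\kappa$ is at least $w(s_\kappa)+\eta/2$. On $\{\kappa=\infty\}$, a.s. the play is in $C^+\setminus\Theta$, so $\mathbf 1_{\Omega_1}\ge w(\pi)$. Since $w(s_{\min(t,\kappa)})$ is a martingale, we get $\mathbb P(\Omega_1)\ge w(s_0)=\mu_1$.

If this inequality is strict, we are done. Otherwise a.s. $\kappa=\infty$ and $\mathbf 1_{\Omega_1}=w(\pi)$. Then $\tau$ is tight against $\sigma^+$, and the remaining probabilities are $\succeq(\mu_2,\dots,\mu_n)$. ∎

**Proof of Theorem 15.** Take the product with deterministic parity automata for the objectives, and record the last pair of actions in the vertex.

Build an arena with one option at $v$ for each distribution $x$ on $A_1$. Its answers are $\sum_ax(a)\,\delta(v,a,b)$ for $b\in A_2$. This arena is definable. Since the next vertex reveals the actions, its strategies correspond to the randomized strategies of $\mathcal P_1$ and the pure strategies of $\mathcal P_2$ in the concurrent game. Randomized strategies of $\mathcal P_2$ are mixtures of pure ones, and mixing preserves the inequality $\succeq\mu$.

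The threshold problem is thus the instance with $\Theta=\emptyset$ and $C=S^\omega$. Apply Propositions 18 and 19 alternately. After at most $n$ rounds and a last normalization, either the instance is decided, or it is normal and has no objective left. In the latter case it is positive. ∎

## 6 Conclusion

We have shown that a turn-based stochastic game with $n$ ranked objectives is solved by $n$ games with a single threshold objective. This gives determinacy for all ω-regular objectives, PSPACE-completeness for reachability, safety, parity, Rabin, Streett and Muller objectives, and equivalence with SSGs for Büchi and co-Büchi objectives. The same threshold objectives give decidability for concurrent games.

Three questions remain. For explicit Muller objectives we only have the PSPACE upper bound. For concurrent games we have not determined the complexity. Finally, Proposition 19 uses the fact that $\mathcal P_1$ observes the actions of his opponent, and we do not know whether Theorem 15 holds when only the vertices are observed.
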